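# Roton-type mode softening through the critical point of a dilute Bose gas in an optical cavity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavity-mediated interactions soften a finite-momentum mode of a Bose-Einstein condensate. Bogoliubov theory sends its energy to zero at the self-organization threshold, where the approximation itself fails. We determine the low-energy many-body spectrum through this point for a three-dimensional gas in the Gross-Pitaevskii regime, keeping all motional modes, the microscopic pair potential and the quantized cavity field. For a generic continuous mean-field transition, we prove that the levels approach those of a quartic oscillator, uniformly across the threshold. The softening stops at a gap proportional to $N^{-1/3}$, and the susceptibility saturates at order $N^{2/3}$. For a homogeneous gas the coefficients are obtained in closed form at every strength of the short-range repulsion.

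---

A roton minimum that deepens with the interaction strength signals the approach of a superfluid to density order. This behavior has been predicted and observed in dipolar condensates [1], and it precedes the self-organization of a pumped condensate in an optical cavity [2]. Mottl *et al.* [3] measured the cavity-induced soft mode on both sides of the transition. They described it by a Gross-Pitaevskii (GP) mean field and one Bogoliubov mode, which gives a vanishing gap and an infinite susceptibility at threshold. Later experiments resolved the critical fluctuations and the dynamic structure factor, as well as Higgs and Goldstone modes in two cavities [4].

At threshold, the fluctuations of the soft mode are not Gaussian. For two-level atoms, the Dicke model is known to have a gap of order $N^{-1/3}$ [5] and an effective quartic oscillator [6]. Related work treats photon loss [7] and the Rabi model [8]. Theories that retain all motional modes or general interacting matter give the limit $N=\infty$ [9], in which the critical gap is zero. Rigorous results on the excitation spectrum of continuum Bose gases [10–12] rely on a nondegenerate mean-field minimum. In the dilute regime, the error bounds are $N^{-1/4}$ in Ref. [11] and $N^{-1/16}$ in Ref. [12], both larger than the gap to be computed.

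Here we derive the critical spectrum from the microscopic Hamiltonian. To our knowledge, this has not been done before for an interacting continuum gas in a cavity. The difficulty is that short-range pair correlations carry an energy of order $N$ and must follow the fluctuating density pattern, whereas the level spacing is of order $N^{-1/3}$.

In units $\hbar=2m=1$, the $N$ bosons and the cavity mode $d$ are described by

$$
H=\sum_i\big[-\Delta_i+W(r_i)+Pv\cos^2kz_i\big]+\sum_{i<j}V_N(r_i-r_j)+\hat\Lambda\,d^\dagger d-\sqrt{\frac P{2N}}\,(d+d^\dagger)\,\Theta ,\tag{1}
$$

$$
\Theta=\sum_if(r_i),\qquad f=\sin kx\cos kz,\qquad \hat\Lambda=\omega+\frac uN\sum_i\sin^2kx_i .
$$

Here $P$ is the pump power, $Pv$ the depth of the pump lattice, $\omega$ the cavity detuning and $u$ the collective dispersive shift, with $|u|<\omega$. The pair potential is $V_N(r)=N^2V(Nr)$, where $V\ge0$ is bounded, radial and compactly supported. We put $g=8\pi\mathfrak a$, with $\mathfrak a$ the scattering length of $V$, and do not assume $g$ to be small. This is the Hamiltonian (S1) of Ref. [3], with a true pair potential replacing the contact term.

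We consider two geometries. In the *trap*, $W$ is a harmonic potential on $\mathbb R^3$, aligned with the axes and centered at the origin. In the *box*, the atoms move on the unit torus, with $W=v=0$ and $k\in2\pi\mathbb N$. In both, $(x_i,d)\to(-x_i,-d)$ is an exact symmetry.

Write $d=(s+ip)/\sqrt2$ and $h=s/\sqrt N$. At fixed $h$ the atoms feel the potential

$$U_h=W+Pv\cos^2kz-\sqrt P\,hf+\tfrac12uh^2\sin^2kx .$$

Let $\varphi_h>0$ be the normalized minimizer of $\mathcal E(\varphi)=\int(|\nabla\varphi|^2+U_h|\varphi|^2+\frac g2|\varphi|^4)$, with energy $e(h)$ and chemical potential $\mu$. The mean-field energy per atom is the even function

$$\Phi(h)=\tfrac12\omega h^2+e(h).$$

Let $Q=1-|\varphi_h\rangle\langle\varphi_h|$. On its range define $D=-\Delta+U_h+g\varphi_h^2-\mu$ and $D_+=D+2gQ\varphi_h^2Q$. The atomic Bogoliubov modes are the real solutions of

$$D_+\xi_j=\varepsilon_j\eta_j,\qquad D\eta_j=\varepsilon_j\xi_j,\qquad\langle\xi_i,\eta_j\rangle=\delta_{ij},\qquad\varepsilon_j>0 .$$

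They couple to the light through $F_j=-\langle\xi_j,(\partial_hU_h)\varphi_h\rangle$. The shifted detuning is $\Lambda=\omega+u\int\varphi_h^2\sin^2kx$.

Away from threshold, the quadratic theory becomes exact.

**Theorem 1.** *Fix $P$. Suppose that the global minimizers of $\Phi$ are $\pm h_*$ and that $\Phi''(h_*)>0$. In the box, suppose $h_*=0$. As $N\to\infty$, the excitation energies of $H$ converge, with multiplicity, to those of*

$$
\sum_j\varepsilon_jb_j^\dagger b_j+\frac\Lambda2(p^2+s^2)-s\sum_jF_j(b_j+b_j^\dagger),\tag{2}
$$

*with coefficients evaluated at $h_*$. If $h_*\ne0$, each level occurs twice.*

For a single mode and a fast cavity, Eq. (2) gives the energy $\varepsilon_1\sqrt{1-2F_1^2/(\Lambda\varepsilon_1)}$. This is the soft-mode formula (S13) of Ref. [3].

Our main result concerns the threshold. Put $t=P/P_{\rm cr}-1$. We call the mean-field transition *generic and continuous* if $h=0$ is the only global minimizer of $\Phi$ at $P_{\rm cr}$ and

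$$
\Phi(h)-\Phi(0)=-\tfrac12At\,h^2+Bh^4+O(t^2h^2+|t|h^4+h^6),\qquad A,B>0 .\tag{3}
$$

This condition involves only the GP functional. With all coefficients evaluated at $P=P_{\rm cr}$ and $h=0$, define

$$
M=\frac1\Lambda+2\sum_j\frac{F_j^2}{\varepsilon_j^3},\qquad
E_*=\Big(\frac{B}{4M^2N}\Big)^{1/3},\qquad
\sigma=\Big(\frac N{2MB}\Big)^{1/6},\qquad
\tau=\frac{At}{4ME_*^2}.\tag{4}
$$

Let $\lambda_0(\tau)<\lambda_1(\tau)<\dots$ be the eigenvalues of $-\partial_X^2-\tau X^2+X^4$, and let $X_{j0}$ be the matrix elements of $X$ between its eigenfunctions. Denote the eigenvalues of $H$ by $E_0\le E_1\le\dots$ and its eigenvectors by $\Psi_j$.

**Theorem 2.** *Suppose that the mean-field transition is generic and continuous. For each fixed $j$, as $N\to\infty$ and $t\to0$ at arbitrary relative rates,*

$$
E_j-E_0=E_*\,[\lambda_j(\tau)-\lambda_0(\tau)]+o\big(N^{-1/3}+|t|^{1/2}\big).\tag{5}
$$

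*If $\tau$ has a finite limit, then also*

$$
\sum_j\left|\frac{|\langle\Psi_j,\Theta\Psi_0\rangle|^2}{N\sigma^2}-\frac{\Lambda^2}{P_{\rm cr}}|X_{j0}|^2\right|\to0 .\tag{6}
$$

For $N^{-2/3}\ll|t|\ll1$, Eq. (5) gives a level spacing $\sqrt{A|t|/M}$ in the normal phase, and doublets spaced by $\sqrt{2At/M}$ in the organized phase. The two branches are joined in a window of width $N^{-2/3}$. At its center the gap is $2.739\,E_*$, using $\lambda_0(0)=1.0604$ and $\lambda_1(0)=3.7997$ [13].

Equations (5) and (6) determine the dynamic structure factor of the density pattern in this window. In particular, the static structure factor and the susceptibility are

$$
\frac{\langle\Theta^2\rangle}N\simeq\frac{\Lambda^2\sigma^2}{P_{\rm cr}}\sum_j|X_{j0}|^2\propto N^{1/3},
$$

$$
\frac2N\sum_{j\ge1}\frac{|\langle\Psi_j,\Theta\Psi_0\rangle|^2}{E_j-E_0}\simeq\frac{2\Lambda^2\sigma^2}{P_{\rm cr}E_*}\sum_{j\ge1}\frac{|X_{j0}|^2}{\lambda_j-\lambda_0}\propto N^{2/3}.\tag{7}
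$$

In the box we prove that the hypothesis of Theorem 2 holds for every $g$, provided $u$ is zero or sufficiently small. Set $E_r=k^2$, $\gamma=g/E_r$ and $\varepsilon=2E_r\sqrt{1+\gamma}$. Then $\Lambda=\omega+u/2$, $P_{\rm cr}=4\Lambda(E_r+g)$, and the critical gap is

$$
E_1-E_0\simeq1.370\,E_r\Big(\frac\beta N\Big)^{1/3}\Big(1+\frac{\varepsilon^2}{\Lambda^2}\Big)^{-2/3},\tag{8}
$$

$$
\beta=12-\frac{8\,[1+(1-\nu)^2]}{2+\gamma}-\frac9{4+\gamma},\qquad \nu=\frac{u(1+\gamma)}{4\Lambda}.
$$

The higher momentum modes therefore matter at leading order. For $g=u=0$ we have $\beta=7/4$, whereas the two-mode Dicke truncation gives $\beta=4$. The truncation overestimates the gap by the factor $(16/7)^{1/3}\approx1.32$, however large $N$ is. At $u=0$, repulsion raises $\beta$ from $7/4$ towards $12$.

The energies and atom number reported in Ref. [3] correspond to $\gamma\approx0.35$ and $N=1.7\times10^5$. Ignoring trap, pump lattice and dispersive shift, Eq. (8) then gives about $135$ Hz. This lies below the damping rate of about $0.5$ kHz reported there.

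We have obtained the many-body completion of the roton softening law for a closed system at zero temperature. In the trap, continuity of the mean-field transition remains a hypothesis. Photon loss, which modifies the finite-size scaling [7], is not included. Adding it to the present reduction is a natural next step.

## Supplementary Materials

We write the atomic Hamiltonian as its GP energy plus a sum of squares and a controlled remainder. A unitary transformation makes the condensate and its pair correlations follow the cavity field. In this frame, everything except the GP energy depends smoothly on the field, uniformly in $N$. The problem then reduces to one-dimensional motion, without any need to compute the zero-point energy of the gas. Constants $c,C>0$ are independent of $N$.

### Known results for the gas in a fixed potential

*We state the results taken from the literature.*

Let $H_h=\sum_i(-\Delta_i+U_h(r_i))+\sum_{i<j}V_N(r_i-r_j)$. Let $\mathcal N=d\Gamma(Q)$ count the atoms outside the condensate, where $d\Gamma$ denotes second quantization. The following hold at fixed $(P,h)$. In the box, we use (I1) and (I2) only at $h=0$.

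- **(I1)** $H_h\ge Ne(h)+c\mathcal N-C$ and $\inf\operatorname{spec}H_h\le Ne(h)+C$ [14].
- **(I2)** The eigenvalues of $\mathcal H=H_h-\inf\operatorname{spec}H_h$, counted with multiplicity, converge to those of $\mathbb H=\sum_j\varepsilon_jb_j^\dagger b_j$ [11,12].
- **(I3)** $N^{-1}\inf\operatorname{spec}H_h\to e(h)$ [15]. The cell argument of Ref. [15] applies equally to the box. The convergence is locally uniform in $(P,h)$ by equicontinuity.

Since $D_+>0$, the implicit function theorem and elliptic regularity make $\varphi_h$ a smooth family of Schwartz functions of $r$, parametrized by $(P,h)$. The functions $\xi_j,\eta_j$ are also Schwartz. On the torus, "Schwartz" means smooth.

We have $\xi_j=D^{1/2}\mathsf E^{-1/2}e_j$, where the $e_j$ are orthonormal eigenvectors of $\mathsf E=(D^{1/2}D_+D^{1/2})^{1/2}$. Because $D\le\mathsf E\le CD$, the $\xi_j$ form a Riesz basis. Differentiating the GP equation gives

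$$
\partial_h\varphi_h=\sum_j\frac{F_j}{\varepsilon_j}\,\xi_j,\qquad\Phi''=\Lambda-2\sum_j\frac{F_j^2}{\varepsilon_j}.\tag{S1}
$$

Let $w$ be the decaying solution of $-2\Delta w=V(1-w)$. It obeys $0\le w\le C(1+|r|)^{-1}$, $|\nabla w|\le C(1+|r|)^{-2}$ and $\int V(1-w)=g$. Let $w_N(r)$ be $w(Nr)$ times a fixed smooth radial cutoff, equal to one near the origin and supported in $|r|<1/4$.

### Writing the atomic Hamiltonian as a sum of squares

*We isolate the singular pair correlations in two positive terms. Completing such squares is an idea of Ref. [16]; we need an exact identity for an arbitrary condensate.*

In this subsection and the next, $h$ is any parameter in a compact interval. Let $\varphi$ be any smooth family of normalized, possibly complex, Schwartz functions with $\langle\varphi,\varphi'\rangle=0$. The potential $U_h-W$ may be any smooth family with bounded derivatives. The operators $Q$ and $\mathcal N$ refer to $\varphi$.

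With the atomic field $a_r$, put

$$a_0=a(\varphi),\qquad \alpha=a_0/\sqrt N,\qquad a^\perp_r=a_r-\varphi(r)a_0,\qquad Z(\chi)=a^\dagger(\chi)\alpha+\text{h.c.}$$

For a symmetric kernel $K$, write $a^\dagger(K)=\iint K(r,r')a_r^\dagger a_{r'}^\dagger$ and $K_r=K(r,\cdot)$.

A scalar, vector, kernel or operator is *regular* if it and all its $h$-derivatives are bounded uniformly in $N$. Vectors and kernels are measured in $L^2$, and operators in operator norm. For regular $\chi$, $K$ and $O$ on the range of $Q$, and $a^\#\in\{a,a^\dagger\}$, we distinguish:

- *elementary factors:* $1$, $a^\#(\chi)$, $a^\#(K)$, $d\Gamma(O)$;
- *bounded factors:* regular scalars, $\alpha^\#$, $N^{-1/2}a^\#(\chi)$, $N^{-1}a^\#(K)$, $N^{-1}d\Gamma(O)$.

An operator is *tame* if it is a finite sum of products of one elementary factor with bounded factors. Bounded factors have norm at most $C$ on sectors with $N+O(1)$ atoms, and every factor changes $\mathcal N$ by at most two. Hence a tame operator $\mathcal X$ satisfies

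$$
\|\mathcal X\psi\|\le C\|(\mathcal N+1)\psi\|,\qquad|\langle\psi,\mathcal X\psi\rangle|\le C\langle\psi,(\mathcal N+1)\psi\rangle.\tag{S2}
$$

Set $\mathfrak h=-\Delta+W\ge0$ and

$$\kappa^0=Nw_N(r-r')\varphi(r)\varphi(r'),\qquad\kappa=(Q\otimes Q)\kappa^0,\qquad J=\varphi\otimes\varphi-\kappa^0/N .$$

Since $Nw_N$ is bounded in $L^1$ and has fixed support, $\kappa^0-\kappa$ is Schwartz uniformly in $N$. The bounds on $w$ and the Schur test give

$$
\|\kappa\|_2+\sup_r\|\kappa_r\|_2+\|\mathfrak h^{1/2}\kappa\|_{\rm op}\le C,\qquad\|\mathfrak h^{1/2}\kappa\|_2+\|V_N^{1/2}\kappa\|_2\le C\sqrt N,\tag{S3}
$$

and the same holds for all $h$-derivatives. The scattering equation gives

$$
(\mathfrak h_r+\mathfrak h_{r'})\kappa=NV_NJ+R,\qquad R\text{ regular}.\tag{S4}
$$

Indeed, the only delicate term in $R$ is $N\nabla w_N\cdot(\nabla_r-\nabla_{r'})(\varphi\otimes\varphi)$. Its second factor vanishes on the diagonal, which leaves a square-integrable singularity $|r-r'|^{-1}$.

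Define

$$
c_r=a_r^\perp+a^\dagger(\kappa_r)\alpha^2,\qquad\pi_{rr'}=a_ra_{r'}-J(r,r')a_0^2,\qquad Y=\big(\mathfrak h^{1/2}c,\ (V_N/2)^{1/2}\pi\big).
$$

The operator $\mathfrak h^{1/2}$ acts on the label $r$, and $\|Y\psi\|$ includes the $L^2$ norm in the labels.

**Lemma 1.** *With $\rho=Q(-\Delta+U_h+g|\varphi|^2)\varphi$,*

$$
H_h=N\mathcal E(\varphi)+\sqrt N\,Z(\rho)+Y^\dagger Y+\mathcal X,\qquad\mathcal X\text{ tame}.\tag{S5}
$$

*Proof.* Let $\equiv$ denote equality up to tame terms. Normal ordering gives

$$
\int c_r^\dagger(\mathfrak hc)_r=d\Gamma(Q\mathfrak hQ)+\tfrac12\big[a^\dagger\big((Q\otimes Q)(\mathfrak h_r+\mathfrak h_{r'})\kappa\big)\alpha^2+\text{h.c.}\big]+\alpha^{\dagger2}\alpha^2\big[\langle\kappa,\mathfrak h_r\kappa\rangle+d\Gamma(O)\big].
$$

Here $O$ has norm $\|\mathfrak h^{1/2}\kappa\|^2_{\rm op}$ and is regular. By (S4), $\langle\kappa,\mathfrak h_r\kappa\rangle-\frac N2\langle\kappa^0,V_NJ\rangle$ is regular. With $\mathcal V=\sum_{i<j}V_N(r_i-r_j)$,

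$$
\tfrac12\iint V_N\pi^\dagger\pi=\mathcal V-\tfrac12[a^\dagger(V_NJ)a_0^2+\text{h.c.}]+\tfrac12\langle J,V_NJ\rangle a_0^{\dagger2}a_0^2 .
$$

Put $m=\varphi\,\big([V_N(1-w_N)]*|\varphi|^2\big)$. Then

$$(1-Q\otimes Q)V_NJ=\varphi\otimes Qm+Qm\otimes\varphi+\langle\varphi,m\rangle\,\varphi\otimes\varphi,$$

and $\langle J+\kappa^0/N,V_NJ\rangle=\langle\varphi,m\rangle$. On adding the two squares, the singular pair terms cancel:

$$
Y^\dagger Y\equiv d\Gamma(Q\mathfrak hQ)+\mathcal V-[a^\dagger(Qm)a_0^\dagger a_0^2+\text{h.c.}]-\tfrac12\langle\varphi,m\rangle a_0^{\dagger2}a_0^2 .
$$

Because $V_N$ has range $O(1/N)$, the function $N(Nm-g|\varphi|^2\varphi)$ is regular. Using $a_0^\dagger a_0=N-\mathcal N$, we obtain

$$
d\Gamma(Q\mathfrak hQ)+\mathcal V\equiv Y^\dagger Y+\sqrt NZ(gQ|\varphi|^2\varphi)+\tfrac12Ng\int|\varphi|^4 .
$$

Up to tame terms, the rest of $H_h$ is $N\langle\varphi,(-\Delta+U_h)\varphi\rangle+\sqrt NZ(Q(-\Delta+U_h)\varphi)$. ∎

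### Following the condensate in a moving frame

*We transport the condensate together with its correlations. The singular terms then cancel in the derivatives of the squares.*

Let $\dot\kappa=(Q\otimes Q)\partial_h\kappa$. Define the unitary $T_h$ by $\partial_hT_h=GT_h$ and $T_{h_0}=1$, where $G=G_0+G_1$ and

$$
G_0=a^\dagger(\varphi')a_0-\text{h.c.},\qquad G_1=-\tfrac12\big[a^\dagger(\dot\kappa)\alpha^2-\text{h.c.}\big].
$$

The first term is the usual adiabatic parallel transport. The second generates a number-conserving Bogoliubov transformation of the kind used in Ref. [17]. At fixed $N$, $G$ is smooth in $h$ and bounded on the form domain of $H_h$, which justifies the differentiations below. We write $Y_0$ and $\mathcal N_0$ for the operators at $h_0$.

**Lemma 2.** *For $n=1,2$,*

$$
\pm\,\partial_h^n\big[T_h^\dagger(Y^\dagger Y+\mathcal X)T_h\big]\le C\,(Y_0^\dagger Y_0+\mathcal N_0+1).\tag{S6}
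$$

*For $n=0,1,2$, the operators $\mathcal A_h=-iN^{-1/2}T_h^\dagger GT_h$ and $\Lambda_h=T_h^\dagger\hat\Lambda T_h$ satisfy*

$$\|\partial_h^n\mathcal A_h\psi\|\le C\|(\mathcal N_0+1)^{1/2}\psi\|,\qquad\|\partial_h^n\Lambda_h\|\le C .$$

*Proof.* Put $\delta=\partial_h+[\,\cdot\,,G]$, so that $\partial_h(T^\dagger OT)=T^\dagger(\delta O)T$. Direct computation gives

$$
\delta\alpha=N^{-1}\alpha^\dagger a(\dot\kappa),\qquad\delta a_r^\perp=-\varphi(r)a(\varphi')-a^\dagger(\dot\kappa_r)\alpha^2.\tag{S7}
$$

Thus $\delta$ maps bounded factors to polynomials in bounded factors, and tame operators to tame operators. In particular $\delta\mathcal N$ is tame, and Grönwall's inequality gives

$$T_h^\dagger(\mathcal N+1)T_h\le C(\mathcal N_0+1).\tag{S8}$$

Next consider operators that carry a label in some Hilbert space. For a kernel $K$, write $Ka^\#=\int K(\cdot,r)\,a_r^{\perp\#}dr$. Call such an operator *mild* if it is a finite sum of the following terms, each multiplied by bounded factors:

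1. $Ka$, with $\|K\|_{\rm op}\le C$;
2. $Ka^\dagger$, with $\|K\|_2\le C$;
3. $N^{-1}(Ka^\dagger)\mathcal X$, with $\|K\|_{\rm op}\le C$, $\|K\|_2\le C\sqrt N$ and $\mathcal X$ tame;
4. $N^{-1/2}\mathsf e\,\mathcal X$, with a label vector $\|\mathsf e\|\le C$ and $\mathcal X$ tame.

The same bounds are required of all $h$-derivatives of $K$ and $\mathsf e$. From

$$\|Ka^\dagger\psi\|^2\le\|K\|_2^2\|\psi\|^2+\|K\|_{\rm op}^2\|\mathcal N^{1/2}\psi\|^2,$$

together with (S2) and $\mathcal N\le N$, a mild operator maps $\psi$ to a vector of norm at most $C\|(\mathcal N+1)^{1/2}\psi\|$.

By (S7), $\delta$ preserves mildness. Differentiating the field operator exchanges types 1 and 2 and composes $K$ with the Hilbert-Schmidt kernel $\dot\kappa$ or its conjugate. It sends type 3 to type 1, since $\mathcal X/N$ is a polynomial in bounded factors. All other derivatives preserve the type.

The operator $G/\sqrt N$ is mild, and $\hat\Lambda$ is a polynomial in bounded factors. With (S8), this proves the bounds on $\mathcal A_h$ and $\Lambda_h$.

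It remains to bound the derivatives of $Y$. In $\delta c_r$, the singular term $-a^\dagger(\dot\kappa_r)\alpha^2$ from (S7) cancels against the derivative of $\kappa$. With the regular vector $\chi=\int\overline{\varphi(r)}\,\partial_h\kappa_r\,dr$, what remains is

$$
\delta c_r=\varphi(r)\big[a^\dagger(\chi)\alpha^2-a(\varphi')\big]-\alpha^{\dagger2}\alpha^2\int\kappa(r,r')\,a(\dot\kappa_{r'})\,dr'+a^\dagger(\kappa_r)\,\delta(\alpha^2).
$$

Since $N\delta(\alpha^2)$ is tame, (S3) shows that $\mathfrak h^{1/2}\delta c$ is mild.

For the second square, write

$$
\pi_{rr'}=\big(a_r^\perp a_{r'}^\perp+\kappa\alpha^2\big)+\sqrt N\alpha\big[\varphi(r)a_{r'}^\perp+\varphi(r')a_r^\perp\big]+(\kappa^0-\kappa)\alpha^2 .
$$

As $\|V_N\|_1\le C/N$, the last two terms are mild after multiplication by $V_N^{1/2}$. In the first term, normal ordering produces a second cancellation:

$$
\delta\big(a_r^\perp a_{r'}^\perp+\kappa\alpha^2\big)=(\delta a_r^\perp)a_{r'}^\perp+(\delta a_{r'}^\perp)a_r^\perp+(\partial_h\kappa-\dot\kappa)\alpha^2+\kappa\,\delta(\alpha^2).
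$$

The kernel $\partial_h\kappa-\dot\kappa$ is Schwartz uniformly in $N$. With (S3), the last two terms are therefore of type 4 after multiplication by $V_N^{1/2}$.

For the first two terms, note that $\delta a_r^\perp$ is mild at each fixed $r$, uniformly in $r$. Hence $\|\delta^la_r^\perp\|\le C\sqrt N$ for $l\ge1$, and for $l'\ge0$

$$
\iint V_N\big\|(\delta^la_r^\perp)(\delta^{l'}a_{r'}^\perp)\psi\big\|^2\le C\int\|\delta^{l'}a_{r'}^\perp\psi\|^2dr'\le C\|(\mathcal N+1)^{1/2}\psi\|^2 .
$$

Altogether, $\|\partial_h^n(T_h^\dagger YT_h)\psi\|\le C\|(\mathcal N_0+1)^{1/2}\psi\|$ for $n=1,2$. Integration gives $\|YT_h\psi\|\le\|Y_0\psi\|+C\|(\mathcal N_0+1)^{1/2}\psi\|$. The product rule and (S2) now give (S6). ∎

We apply this to the GP minimizers, for which $\rho=0$. The base point is $(P,h_*)$ for Theorem 1 and $(P_{\rm cr},0)$ for Theorem 2. In the second case we transport first in $P$ at $h=0$, and then in $h$.

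From now on $\mathcal H$ refers to the base point, and $\|\psi\|_+^2=\langle\psi,(\mathcal H+1)\psi\rangle$. By (I1) and (S5),

$$Y_0^\dagger Y_0+\mathcal N_0\le C(\mathcal H+1).$$

Regard a state of the full system as a function of $s$, and write it as $T_h\Psi(s)$ with $h=s/\sqrt N$. Up to a bounded additive constant, its energy is exactly

$$
\int\Big[\mathfrak f_h\big(\Psi,-i\partial_s\Psi\big)+N\Phi(h)\|\Psi\|^2\Big]ds,\tag{S9}
$$

$$
\mathfrak f_h(\psi,\psi')=\tfrac12\big\|\Lambda_h^{1/2}(\psi'+\mathcal A_h\psi)\big\|^2+\big\langle\psi,(\mathcal K_h-\tfrac12\Lambda_h)\psi\big\rangle .
$$

Here $\mathcal K_h$ is $T_h^\dagger(H_h-Ne(h))T_h$, shifted by the constant that makes it equal to $\mathcal H$ at the base point. Lemma 2 gives

$$
|\partial_h^n\mathfrak f_h(\psi,\psi')|\le C\big(\|\psi\|_+^2+\|\psi'\|^2\big),\qquad n=0,1,2.\tag{S10}
$$

The same bound holds for $\partial_P\mathfrak f_0$, since $N^{-1/2}$ times the generator in $h$ is also mild as a function of $P$.

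### Deriving the dispersion of the soft coordinate

*We freeze the coefficients of $\mathfrak f_h$ and show that the lowest band of the resulting translation-invariant problem has mass $M$.*

Identify the atomic Hilbert space with $\ell^2$ through the ordered eigenvectors $\psi_n$ of $\mathcal H$. By (I2), sequences bounded in $\|\cdot\|_+$ have convergent subsequences. We pass to subsequences freely, as the final limits do not depend on them.

**Lemma 3.** *At the base point, $\ell^2$ can be identified with the Fock space of $\mathbb H$ so that $\mathcal H\psi_n\to\mathbb H\psi_n$, $\hat\Lambda\to\Lambda$ strongly, and $\mathcal A_h\psi_n\to\mathbb A\psi_n$, where*

$$\mathbb A=\sum_j\frac{F_j}{\varepsilon_j}\,y_j,\qquad y_j=i(b_j-b_j^\dagger).$$

*Proof.* Fix an eigenvector $\psi=\psi_n$ with eigenvalue $E$. We first bound its second moment by localizing in $\mathcal N$, as in Ref. [10]. Let $\theta=\theta(\mathcal N/L)$ be a smooth cutoff that vanishes for $\mathcal N\le L$ and equals one for $\mathcal N\ge2L$. Since $H_h$ changes $\mathcal N$ by at most two,

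$$
\langle\theta\psi,(\mathcal H-E)\theta\psi\rangle=-\tfrac12\langle\psi,[\theta,[\theta,H_h]]\psi\rangle\le\frac C{L^2}\int_0^{2\pi}\langle e^{i\vartheta\mathcal N}\psi,(H_h+CN)e^{i\vartheta\mathcal N}\psi\rangle\,d\vartheta\le\frac{CN}{L^2}.
$$

The last step uses $\|\mathfrak h^{1/2}\varphi\|\le C$ and $\|V_N^{1/2}((1-Q)\otimes1)\|_{\rm op}^2\le C/N$. Take $L=N^{2/3}$. Then (I1) gives $\langle\theta^2\mathcal N\rangle\le CN^{-1/3}$, and hence $\langle\mathcal N^2\rangle\le CN^{2/3}$. Consequently

$$N^{-1/2}\mathcal X\psi_n\to0\quad\text{for every tame }\mathcal X.\tag{S11}$$

As $\sqrt N(\hat\Lambda-\Lambda)$ is tame and $\hat\Lambda$ is bounded, this proves the claim about $\hat\Lambda$.

Now keep the potential fixed. Take a family of condensates through the minimizer, with an arbitrary Schwartz tangent $\chi\perp\varphi$. At the base point $\mathcal E'=0$, $\rho=0$ and $\rho'=D_+\operatorname{Re}\chi+iD\operatorname{Im}\chi$. Applying $\delta$ to (S5) and using (S6) gives, as forms,

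$$
\big[\mathcal H,\,-iZ(i\chi)+N^{-1/2}G_1\big]=Z(\rho')+N^{-1/2}\,O(\mathcal H+1).
$$

Choose $\chi=\xi_j$ and $\chi=-i\eta_j$, and set $b_j=\frac12[Z(\eta_j)+iZ(i\xi_j)]$. We obtain an operator $\tilde b_j$, differing from $b_j$ by $N^{-1/2}$ times a tame operator, such that

$$(\mathcal H+1)^{-1/2}(\mathcal H-E+\varepsilon_j)\,\tilde b_j\psi_n\to0 .$$

The same holds for $\tilde b_j^\dagger$ with $-\varepsilon_j$. By (S11), $b_j\psi_n$ and $b_j^\dagger\psi_n$ thus concentrate in the finite-dimensional eigenspaces with limiting energies $E\mp\varepsilon_j$. They converge in norm along a subsequence.

The limits obey the canonical commutation relations, because $[Z(\chi),Z(\chi')]=2i\operatorname{Im}\langle\chi,\chi'\rangle+O(\mathcal N/N)$. The limiting $b_j$ annihilate $\psi_0$. The Fock states built on $\psi_0$ are therefore orthonormal, with energies $\sum_jn_j\varepsilon_j$. By the multiplicities in (I2), they exhaust $\ell^2$.

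Finally, $\mathcal A_h=-Z(i\partial_h\varphi_h)-iN^{-1/2}G_1$ at the base point. The claim about $\mathcal A_h$ follows from (S1), (S11) and $\|Z(\chi)\psi_n\|\le C\|\chi\|$. ∎

Let $(P,h_*)$ tend to the base point as $N\to\infty$. For real $p$, let $\mathcal H(p)$ be the atomic operator with form $\mathfrak f_{h_*}(\psi,p\psi)$, and let $\mathcal B(p)$ be its lowest eigenvalue.

**Lemma 4.** *For large $N$, $\mathcal H(0)$ has a unique ground state $\Omega$. With $\Pi=1-|\Omega\rangle\langle\Omega|$,*

$$
\mathcal B(p)-\mathcal B(0)=\frac{1+o(1)}{2M}\,p^2+O(|p|^3)\quad\text{near }p=0,\tag{S12}
$$

$$
\mathcal H(p)-\mathcal B(0)\ge c\,\big[p^2+\Pi(\mathcal H+1)\Pi\big]\quad\text{for all }p.\tag{S13}
$$

*Proof.* We first show that the eigenvalues of $\mathcal H(p)$ converge, locally uniformly in $p$, to those of

$$\mathbb H+\tfrac\Lambda2(p+\mathbb A)^2-\tfrac\Lambda2 .$$

By (S10), it suffices to work at the base point. Lemma 3 gives convergence of the forms on finite combinations of the $\psi_n$, which form a core for the limit. This gives the min-max upper bounds.

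Conversely, a sequence $\psi^{(N)}$ of bounded energy has a subsequence converging to some $\psi$. The bounded sequence $\mathcal A_h\psi^{(N)}$ converges weakly to $\mathbb A\psi$, as is seen by testing against $\psi_n$. Weak lower semicontinuity gives the lower bounds.

In the limiting operator, the quadratures $y_j$ enter through $\frac14\sum_j\varepsilon_jy_j^2+\frac\Lambda2(p+\sum_jF_jy_j/\varepsilon_j)^2$. The minimum of this expression is $p^2/2M$. Displacing the $y_j$ therefore turns the operator into its value at $p=0$ plus $p^2/2M$. At $p=0$ it is a stable quadratic Hamiltonian with a simple, isolated ground state.

Thus $\mathcal H(0)$ has a uniform gap, and $\mathcal B$ is analytic and bounded in a fixed disk. Vitali's theorem gives (S12). For large $|p|$ we have $\mathcal H(p)\ge cp^2-C$, since $\mathcal A_h^2\le C(\mathcal H+1)$. Together with local uniform convergence, these facts give $\mathcal B(p)-\mathcal B(0)\ge cp^2$ for all $p$.

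The operator $\mathcal H(0)$ is real and $\partial_p\mathcal H(0)$ is imaginary, so $\langle\Omega,\partial_p\mathcal H(0)\Omega\rangle=0$. The uniform gap then gives

$$\langle\psi,(\mathcal H(p)-\mathcal B(0))\psi\rangle\ge c\|\Pi\psi\|_+^2-C|p|\,\|\psi\|\,\|\Pi\psi\|_+ .$$

A suitable convex combination of the last two bounds is (S13). ∎

### Excitation spectrum across the transition

*We localize the cavity field near the mean-field minima. At threshold, reflection symmetry removes the only correction that could compete with the gap.*

By (I3) and $|u|<\omega$, we can let a width $\ell\to0$ so slowly that the following holds. Whenever $h$ is farther than $\ell$ from the minimizers at the base point,

$$H_h+\tfrac12N\omega h^2\ge N\min\Phi+\sqrt N .$$

We also require $\ell\ge N^{-1/10}$ and, for Theorem 2, $\ell\gg|t|^{1/2}$. By the IMS localization formula, a smooth partition of unity in $h$ on the scale $\ell$ costs $O(1/(N\ell^2))=o(N^{-1/3})$. The low eigenvalues are therefore determined by states supported within $2\ell$ of the minimizers.

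*Proof of Theorem 1.* Measure $s$ from $\sqrt Nh_*$. In (S9), we may replace $\mathfrak f_h$ by $\mathfrak f_{h_*}$, and $N[\Phi(h)-\Phi(h_*)]$ by $\frac12\Phi''(h_*)s^2$. By (S10), the relative form error is $O(\ell)$. The min-max argument of Lemma 4, now on $L^2(\mathbb R)\otimes\ell^2$, gives the limit

$$\mathbb H+\tfrac\Lambda2(-i\partial_s+\mathbb A)^2+\tfrac12\Phi''(h_*)s^2+\text{const}.$$

Conjugation by $e^{is\mathbb A}$, together with (S1), turns this into Eq. (2). If $h_*\neq0$, the two wells are disjoint mirror images, so each level is doubled. ∎

*Proof of Eq. (5).* It suffices to treat subsequences of the following three kinds. In each we choose a center $h_*$ and a length $\sigma_N$, and put $h=h_*+\sigma_NX/\sqrt N$.

| Regime | $h_*$ | $\sigma_N$ | $\mathcal U(X)$ |
|---|---|---|---|
| $\tau$ converges | $0$ | $\sigma$ | $(X^4-\tau X^2)/2M$ |
| $\tau\to-\infty$ | $0$ | $(-t)^{-1/4}$ | $AX^2/2$ |
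| $\tau\to+\infty$ | positive minimizer of $\Phi$ | $t^{-1/4}$ | $AX^2$ |

In the third regime $h_*^2\simeq At/4B$. There we use a further partition into the mirror regions $h>-h_*/2$ and $h<h_*/2$, and study the first. This costs $O(1/(Nt))=o(\sigma_N^{-2})$.

Near zero, $\Phi$ is a smooth, uniformly convex function of $h^2$. With Eq. (3), this implies that

$$\mathcal U_N(X)=\sigma_N^2N[\Phi(h)-\Phi(h_*)]$$

converges to $\mathcal U$ locally uniformly. It also implies $\mathcal U_N\ge cX^2-C$ on the localized region. In the first regime, $\mathcal U_N\ge cX^4-C$.

Decompose $\Psi(s)=q(s)\Omega+\Xi(s)$, with $\Xi(s)\perp\Omega$. Define

$$
\mathcal R[\Psi]=\int\big\langle\hat\Psi(p),(\mathcal H(p)-\mathcal B(0))\hat\Psi(p)\big\rangle\,dp,\qquad n(s)^2=\|\partial_s\Psi\|^2+\|\Xi\|_+^2 ,
$$

where $\hat\Psi$ is the Fourier transform in $s$. By (S13), $\int n^2ds\le C\mathcal R$. After subtracting a constant and multiplying by $\sigma_N^2$, the energy (S9) becomes

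$$
\sigma_N^2\mathcal R[\Psi]+\int\mathcal U_N\|\Psi\|^2ds+\sigma_N^2\int(\mathfrak f_h-\mathfrak f_{h_*})(\Psi,-i\partial_s\Psi)\,ds.\tag{S14}
$$

We show that the last term is negligible. Put $z(h)=(\mathfrak f_h-\mathfrak f_{h_*})(\Omega,0)$. By (S10), its integrand is at most

$$|z(h)|\,|q|^2+C|h-h_*|\,(|q|\,n+n^2)$$

in absolute value. After multiplication by $\sigma_N^2$, the terms containing $n$ are bounded by

$$C\sigma_N^2N^{-1/2}\,|Xq|\,(\sigma_Nn)+C\ell\,(\sigma_Nn)^2 .$$

Both prefactors tend to zero, since $\sigma_N\le CN^{1/6}$.

In the second and third regimes, $\sigma_N^2|z|\le C\sigma_N^3N^{-1/2}|X|=o(1)|X|$. In the first regime this bound is insufficient, and we use the reflection $x_i\to-x_i$. It maps $T_h$, $\mathcal K_h$, $\Lambda_h$ and $\mathcal A_h$ to $T_{-h}$, $\mathcal K_{-h}$, $\Lambda_{-h}$ and $-\mathcal A_{-h}$. It preserves the unique ground state $\Omega$ up to a sign. Hence $z$ is even, and the second-derivative bound in (S10) gives

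$$\sigma_N^2|z(h)|\le C\sigma_N^2h^2\le CN^{-1/3}X^2 .$$

In every regime, the last term of (S14) is therefore bounded by $o(1)\big[\sigma_N^2\mathcal R+\int(\mathcal U_N+C)\|\Psi\|^2ds\big]$. Dropping it changes each bounded min-max value by $o(1)$.

We now show that the eigenvalues of the remaining form converge to those of

$$-\frac1{2M}\partial_X^2+\mathcal U(X).\tag{S15}$$

For the lower bound, rescale unitarily from $s$ to $X$ and take normalized states of bounded energy. Then $\|\Xi\|=O(\sigma_N^{-1})\to0$, while $\partial_Xq$ and $Xq$ are bounded in $L^2$. So $q$ converges in norm along a subsequence, and orthonormal families have orthonormal limits. Moreover,

$$\sigma_N^2\mathcal R\ge\int\sigma_N^2\big[\mathcal B(\zeta/\sigma_N)-\mathcal B(0)\big]\,|\hat q(\zeta)|^2d\zeta ,$$

where $\zeta$ is conjugate to $X$. Equation (S12) and Fatou's lemma bound the limiting energy from below by the form of (S15).

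For the upper bound, take $q$ smooth and compactly supported in $X$, and set

$$\Psi=q\,\Omega-i(\partial_sq)\,\Omega_1,\qquad\Omega_1=-(\mathcal H(0)-\mathcal B(0))^{-1}\,\partial_p\mathcal H(0)\,\Omega .$$

Here $\|\Omega_1\|_+\le C$. Second-order perturbation theory gives $\mathcal R=\frac12\mathcal B''(0)\|\partial_sq\|^2+O(\sigma_N^{-3})$, so the energy converges to the form of (S15). In the third regime, these trial states and their mirror images have disjoint supports.

The min-max principle now gives convergence of the eigenvalues. In the first regime this is Eq. (5), because $E_*=1/(2M\sigma^2)$. In the other two regimes it gives

$$E_j-E_0=j\sqrt{A|t|/M}+o(|t|^{1/2}),\qquad E_j-E_0=\lfloor j/2\rfloor\sqrt{2At/M}+o(|t|^{1/2}),$$

respectively. These agree with Eq. (5), by the harmonic approximation to $\lambda_j(\tau)$ as $\tau\to\mp\infty$. ∎

### Response of the density modulation

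*On low-energy states, the atomic order parameter is proportional to the soft coordinate.*

Let $\tau$ converge. The eigenvalues of (S15) are simple. The compactness argument above therefore also shows that each $\Psi_j$, localized, transformed and rescaled, approaches $q_j(X)\Omega$ in norm up to a phase. Here $q_j$ is the $j$th eigenfunction of (S15).

Put $\vartheta(h)=\int f\varphi_h^2$, an odd function. Equation (S1) and $\Phi''(0)=0$ give $\vartheta'(0)=\Lambda/\sqrt{P_{\rm cr}}$ at threshold. The operator $N^{-1/2}(\Theta-N\vartheta(h))$ is mild, so

$$
\Big\|\frac{T_h^\dagger\Theta T_h-N\vartheta(h)}{\sigma\sqrt N}\,\psi\Big\|\le\frac C\sigma\|\psi\|_+,\qquad\frac{\sqrt N\,\vartheta(h)}\sigma=\Big(\frac\Lambda{\sqrt{P_{\rm cr}}}+o(1)\Big)X
$$

on the localized region. The bound $\mathcal U_N\ge cX^4-C$ keeps $\langle X^4\rangle$ bounded. Norm convergence therefore survives multiplication by $X$.

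The part of $\Psi_0$ removed by localization has squared norm $O(N^{-1/3}/\sqrt N)$. Since $|\Theta|\le N$, it contributes only $O(N^{-1/6})$ to $\|\Theta\Psi_0\|^2/(N\sigma^2)$.

Thus $\Theta\Psi_0/(\sigma\sqrt N)$ approaches $(\Lambda/\sqrt{P_{\rm cr}})\,Xq_0\,\Omega$ in norm. Each spectral weight converges, and so does their sum, which proves Eq. (6). Equation (7) follows because $(E_1-E_0)/E_*$ stays bounded away from zero. ∎

### The homogeneous gas

*We compute the coefficients in the box and prove that the transition is generic and continuous.*

At $h=0$ we have $\varphi=1$. Only the mode $\xi=2f\sqrt{2E_r/\varepsilon}$ couples to the light, with $F^2=PE_r/(2\varepsilon)$. Equations (S1) and (4) give

$$P_{\rm cr}=4\Lambda(E_r+g),\qquad A=\Lambda,\qquad M=\frac1\Lambda+\frac\Lambda{\varepsilon^2}.$$

Translate $x$ so that $f=\cos kx\cos kz$. Put $C_x=\cos2kx$, $C_z=\cos2kz$ and $\varphi_h^2=1+n_1+n_2+\dots$, where $n_l$ is of order $h^l$. The kinetic energy is $\int|\nabla\varphi_h^2|^2/(4\varphi_h^2)$. Minimizing at second order gives

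$$n_1=\mathsf a f,\qquad \mathsf a=\frac{\sqrt P\,h}{E_r+g}.$$

The fourth-order energy is the minimum, over $n_2$ of mean zero, of

$$
\frac14\int\Big[n_1^2|\nabla n_1|^2+|\nabla n_2|^2+2gn_2^2-n_2\big(|\nabla n_1|^2-\Delta(n_1^2)-uh^2C_x\big)\Big].
$$

We have

$$\int f^2|\nabla f|^2=\frac{3E_r}{32},\qquad|\nabla f|^2-\Delta (f^2)=E_r\big(\tfrac12+C_x+C_z+\tfrac32C_xC_z\big).$$

Minimizing over the three Fourier components of $n_2$ gives

$$
Bh^4=E_r\mathsf a^4\Big[\frac3{128}-\frac{1+(1-\nu)^2}{64(2+\gamma)}-\frac9{512(4+\gamma)}\Big]=\frac{E_r\mathsf a^4\beta}{512}.
$$

Here $\nu=uh^2/(E_r\mathsf a^2)$, which at threshold is the value stated below Eq. (8). Hence $B=\beta\Lambda^2/[32E_r(1+\gamma)^2]$, and

$$E_*=\frac{E_r}2\Big(\frac\beta N\Big)^{1/3}\Big(1+\frac{\varepsilon^2}{\Lambda^2}\Big)^{-2/3}.$$

For comparison, restricting the ideal gas with $u=0$ to the modes $1$ and $2f$ gives $e=E_r(1-\sqrt{1+\mathsf a^2/4})$, which corresponds to $\beta=4$.

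It remains to show that $h=0$ is the unique global minimizer at threshold. First let $u=0$. In the coordinates $x\pm z$, the operator $-\Delta-2E_r\mathsf q f$ separates into two Mathieu operators. Its ground-state energy is $E_r$ times the lowest eigenvalue of the tridiagonal matrix $\mathsf M$ with diagonal $4n^2$, $n\ge0$, and off-diagonal $(\sqrt2\mathsf q,\mathsf q,\mathsf q,\dots)$. For real coefficients $c_n$,

$$
\Big\langle c,\Big(\mathsf M+\frac{\mathsf q^2}2\Big)c\Big\rangle=\Big(\frac{\mathsf qc_0}{\sqrt2}+2c_1\Big)^2+\sum_{n\ge1}\Big[\Big(\frac{\mathsf qc_n}{\sqrt2}+\sqrt2c_{n+1}\Big)^2+\big(4(n+1)^2-2\big)c_{n+1}^2\Big].
$$

For $\mathsf q\ne0$, this vanishes only if $c=0$. Hence the ground-state energy is strictly greater than $-E_r\mathsf q^2/2$.

Choose $\mathsf q=2\vartheta$, with $\vartheta=\int f\varphi_h^2$. This gives $\int|\nabla\varphi_h|^2\ge2E_r\vartheta^2$, strictly if $\vartheta\ne0$. The Cauchy-Schwarz inequality gives $\int(\varphi_h^2-1)^2\ge4\vartheta^2$. At threshold, therefore,

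$$
\Phi(h)-\Phi(0)\ge2(E_r+g)\vartheta^2-\sqrt{P_{\rm cr}}\,h\vartheta+\frac\omega2h^2=\frac\omega2\Big(h-\frac{\sqrt{P_{\rm cr}}}\omega\,\vartheta\Big)^2 .
$$

If $\vartheta\neq0$, the inequality is strict. If $\vartheta=0$ and $h\ne0$, the right side is positive. Thus $h=0$ is the unique minimizer, and $\beta\ge7/4$ gives $B>0$.

Both properties persist for small $u$ at $P=P_{\rm cr}(u)$. Near $h=0$, the positive quartic term dominates. On compact sets away from zero, positivity follows by continuity. For large $|h|$, the photon energy dominates. Theorem 2 therefore applies, and Eq. (8) follows. ∎
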